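\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Inv}{Inv}

\title{A short proof of Simon's theorem\\ on invariant types of an NIP formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be an NIP formula in a countable theory. Simon proved that the global $\phi$-types invariant over a countable model have definitions of Baire class~1, that they form a Rosenthal compactum, and that closures in this space are given by limits of sequences. We derive these statements, and their versions for arbitrary cardinalities, from one finite induction that uses only compactness and an ultrafilter. The proof works over any set of parameters. It also shows that the definition of an invariant $\phi$-type is a union of $v+1$ locally closed sets, where $v$ is the VC-dimension of $\phi$.
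\end{abstract}

\section{The theorem}

Let $T$ be a complete theory with monster model $\U$, let $A\subset\U$ be a small set, and let $\kappa\ge |T|+|A|$ be an infinite cardinal. Fix a formula $\phi(x;y)$, and write $\phi^1=\phi$ and $\phi^0=\neg\phi$. Tuples $a_0,\dots,a_{k-1}$ are \emph{shattered} if for every $I\subseteq\{0,\dots,k-1\}$ there is $b$ such that $\{j<k:{}\models\phi(a_j;b)\}=I$. The formula $\phi$ is \emph{NIP} if there is a largest $k$ for which such tuples exist. This number is its \emph{VC-dimension}.

Put $X=S_y(A)$. This is a Stone space with at most $\kappa$ clopen sets. A \emph{global $\phi$-type} is a maximal consistent set of formulas $\phi(x;b)^\epsilon$ with $b$ in $\U$ and $\epsilon\in\{0,1\}$. Such a type $p$ is \emph{$A$-invariant} if there is a function $d_p:X\to\{0,1\}$ such that
\[
\phi(x;b)\in p\iff d_p(\tp(b/A))=1 .
\]
The $A$-invariant types form a closed, hence compact, subspace $\Inv_\phi(A)$ of $S_\phi(\U)$. By the definition of the Stone topology, $p\mapsto d_p$ embeds this space in $\{0,1\}^X$ with the topology of pointwise convergence.

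A \emph{$\kappa$-net} is a net indexed by the finite subsets of $\kappa$, ordered by inclusion. Convergence of such nets is called $\mathfrak F_\kappa$-convergence in \cite{Simon}.

\begin{thm}\label{main}
Let $\phi$ be NIP, of VC-dimension $v$, and let $p\in\Inv_\phi(A)$.
\begin{enumerate}
\item[(a)] There are closed sets $X=F_0\supseteq F_1\supseteq\dots\supseteq F_{v+1}=\emptyset$ such that the restriction of $d_p$ to each $F_k\setminus F_{k+1}$ is locally constant. In particular, $d_p^{-1}(1)$ is a union of $v+1$ locally closed sets.
\item[(b)] For every closed $F\subseteq X$, the function $d_p|_F$ is locally constant on a dense open subset of $F$.
\item[(c)] Each of $d_p^{-1}(0)$ and $d_p^{-1}(1)$ is a union of at most $\kappa$ closed sets, and $d_p$ is the pointwise limit of a $\kappa$-net of continuous functions $X\to\{0,1\}$.
\item[(d)] If $Z\subseteq\Inv_\phi(A)$ and $p\in\overline Z$, then $p$ is the limit of a $\kappa$-net in $Z$.
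\item[(e)] If $T$ and $A$ are countable, the nets in (c) and (d) can be replaced by sequences, $d_p^{-1}(1)$ is both $F_\sigma$ and $G_\delta$, and $\Inv_\phi(A)$ is a Rosenthal compactum.
\end{enumerate}
\end{thm}

Here a \emph{Rosenthal compactum} is a space homeomorphic to a pointwise compact set of Baire class~1 functions on a Polish space.

\paragraph{Previous results.}
When $A$ is a model, (b)--(e) are due to Simon \cite{Simon}. In the numbering of the arXiv version, (e) contains his Theorem~0.1, (b) is his Theorem~2.10, (c) follows from that and his Theorem~2.3, and (d) is his Proposition~2.12.

Earlier, Hrushovski and Pillay \cite[Proposition~2.6]{HP} showed that a complete invariant type in an NIP theory is \emph{strongly Borel definable}: for each formula, $d_p^{-1}(1)$ is a finite Boolean combination of closed sets. Their argument uses a Morley sequence of the type. It applies to a single NIP formula when $p$ extends to a complete invariant type. As Simon points out, citing \cite[Section~5]{CK}, such an extension need not exist. Khanaki \cite[Theorem~3.10]{Kh} treats strong Borel definability for finitely satisfiable $\phi$-types.

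The simplest earlier proof of (b)--(e) that I know is Simon's. For (b), he lifts $d_p$ to the space of global types finitely satisfiable in the model. He approximates the lift by continuous functions using \cite[Propositions~2.11 and~2.13]{Inv}, which rest on a form of the $(p,q)$-theorem. He then runs an independence argument in that space, and descends to $X$ through a minimal closed set given by Zorn's lemma. Part (c) uses a version of Baire's characterization theorem. For (d), a transfinite argument reduces to $|Z|\le\kappa$, and a separate argument with Morley sequences produces the net. In the countable case, these last two steps can be replaced by an appeal to the theorem of Bourgain, Fremlin and Talagrand \cite[Theorem~3F]{BFT}.

\paragraph{What is new.}
The proof below uses none of these results. All five parts follow from Lemma~\ref{key}, an induction of length $v+1$ carried out in $X$ itself. Two observations make this possible. First, consistency of an invariant type gives an open condition on tuples of parameters (Lemma~\ref{box}), so no approximation by continuous functions is needed. Second, the induction may use a different invariant type at each step, so it applies to an ultrafilter of types as easily as to one type. This gives (d) directly.

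To my knowledge, part (a) for arbitrary invariant $\phi$-types, and the removal of the assumption that $A$ is a model, are also new. Section~\ref{sharp} shows that the length of the chain in (a) is optimal.

Several ideas are borrowed. Building independent families from oscillation goes back to Rosenthal \cite{Ros}, and is used in \cite{BFT,Simon}. The sets $F_k$ below are an ultrafilter version of the classical oscillation derivatives (see \cite{KL}). Extracting a convergent sequence of sets from a convergent ultrafilter is the idea of bisequentiality, which Pol \cite{Pol} established for separable Rosenthal compacta.

\section{The proof}

\begin{lem}\label{box}
Let $q\in\Inv_\phi(A)$ and $r_1,\dots,r_n\in X$, not necessarily distinct. There are clopen sets $W_i\ni r_i$ such that, whenever $\tp(b_i/A)\in W_i$ for all $i$,
\[
\models\exists x\bigwedge_{i=1}^n\phi(x;b_i)^{d_q(r_i)}.
\]
\end{lem}

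\begin{proof}
If $b_i\models r_i$ for all $i$, then each conjunct belongs to $q$, so the conjunction is consistent. By saturation of $\U$,
\[
r_1(y_1)\cup\dots\cup r_n(y_n)\ \vdash\ \exists x\bigwedge_{i=1}^n\phi(x;y_i)^{d_q(r_i)}.
\]
By compactness, each $r_i$ on the left can be replaced by one of its formulas. Let $W_i$ be the clopen set defined by that formula.
\end{proof}

Let $\D$ be an ultrafilter on the set $\Inv_\phi(A)$, possibly principal. Call a set $C\subseteq X$ \emph{good} if
\[
\{q: d_q\text{ is constant on }C\}\in\D .
\]
Define a decreasing sequence of closed sets by
\[
F_0=X,\qquad
F_{k+1}=F_k\setminus\bigcup\{V\subseteq X\text{ clopen}: V\cap F_k\text{ is good}\}.
\]

\begin{lem}\label{key}
If $\phi$ has VC-dimension $v$, then $F_{v+1}=\emptyset$. Consequently, $X$ is the union of at most $\kappa$ good closed sets.
\end{lem}

\begin{proof}
List the subsets of $\{0,\dots,v\}$ as $I_1,\dots,I_n$. We prove the following by induction on $k\le v+1$.
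\begin{quote}
$(*_k)$ If $V_1,\dots,V_n$ are clopen sets that each meet $F_k$, then there are $b_1,\dots,b_n$ with $\tp(b_i/A)\in V_i$, and $a_0,\dots,a_{k-1}$, such that
\[
\models\phi(a_j;b_i)\iff j\in I_i\qquad(j<k,\ 1\le i\le n).
\]
\end{quote}
For $k=0$, realize any type in each $V_i$.

Assume $(*_k)$, and let $V_1,\dots,V_n$ be clopen sets that each meet $F_{k+1}$. Then none of the sets $V_i\cap F_k$ is good. Since $\D$ is an ultrafilter, there is a single $q$ such that $d_q$ takes both values on each of these $n$ sets. Choose $r_i\in V_i\cap F_k$ with
\[
d_q(r_i)=1\iff k\in I_i ,
\]
and take $W_1,\dots,W_n$ from Lemma~\ref{box}. The clopen set $V_i\cap W_i$ contains $r_i$, so it meets $F_k$. Applying $(*_k)$ to the sets $V_i\cap W_i$ gives $b_1,\dots,b_n$ and $a_0,\dots,a_{k-1}$. Since $\tp(b_i/A)\in W_i$ for all $i$, there is also $a_k$ such that $\models\phi(a_k;b_i)$ exactly when $k\in I_i$. This proves $(*_{k+1})$.

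If $F_{v+1}$ were nonempty, then $(*_{v+1})$ with every $V_i=X$ would give $v+1$ shattered tuples. So $F_{v+1}=\emptyset$.

Every point of $X$ therefore lies in some $F_k\setminus F_{k+1}$, and hence in a good set $V\cap F_k$ with $V$ clopen. These sets are closed, and there are at most $\kappa$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z\subseteq\Inv_\phi(A)$ with $p\in\overline Z$; for (a)--(c), take $Z=\{p\}$. Choose an ultrafilter $\D$ containing $Z$ and every neighbourhood of $p$. By Lemma~\ref{key}, write $X=\bigcup_{\alpha<\kappa}C_\alpha$ with each $C_\alpha$ closed and good.

If $C$ is good, then for some $\epsilon\in\{0,1\}$ the set $\{q:d_q\equiv\epsilon\text{ on }C\}$ belongs to $\D$. This set is closed, so it contains $p$. Thus, for every good $C$,
\begin{equation}\label{agree}
d_p\text{ is constant on }C
\qquad\text{and}\qquad
\{q:d_q|_C=d_p|_C\}\in\D .
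\end{equation}

(a) Each point of $F_k\setminus F_{k+1}$ has a good neighbourhood in $F_k$, on which $d_p$ is constant by \eqref{agree}. In particular, $d_p^{-1}(1)\cap(F_k\setminus F_{k+1})$ is open in the closed set $F_k$.

(b) Let $O$ be a nonempty relatively open subset of $F$. Take the largest $k$ with $O\subseteq F_k$, and a point $r\in O\setminus F_{k+1}$. There is a clopen $V\ni r$ with $V\cap F_k$ good. Then $d_p$ is constant on $V\cap O$, which is a nonempty open subset of $O$.

(c) By \eqref{agree}, each fibre of $d_p$ is the union of the sets $C_\alpha$ that it contains. For finite $s\subseteq\kappa$, the two fibres split $\bigcup_{\alpha\in s}C_\alpha$ into two disjoint closed sets. Separating these by a clopen set gives a continuous $f_s:X\to\{0,1\}$ that agrees with $d_p$ on $\bigcup_{\alpha\in s}C_\alpha$. If $r\in C_\alpha$, then $f_s(r)=d_p(r)$ for all $s\ni\alpha$. So $f_s\to d_p$ pointwise.

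(d) For finite $s\subseteq\kappa$, use \eqref{agree} and $Z\in\D$ to choose $q_s\in Z$ such that $d_{q_s}$ agrees with $d_p$ on $\bigcup_{\alpha\in s}C_\alpha$. As in (c), $d_{q_s}\to d_p$ pointwise. That is, $q_s\to p$.

(e) Take $\kappa=\aleph_0$. The sets $s=\{0,\dots,m\}$ are cofinal, so restricting the nets to them gives sequences with the same limits. By (c), $d_p^{-1}(1)$ and its complement are $F_\sigma$, and $d_p$ is of Baire class~1. The space $X$ is compact and metrizable, hence Polish. So the embedding $p\mapsto d_p$ shows that $\Inv_\phi(A)$ is a Rosenthal compactum.
\end{proof}

\section{The length of the chain is optimal}\label{sharp}

Fix $v\ge1$. Let $T$ be the theory of dense linear orders without endpoints, and let $A=\Q$. Let $\phi(x;y_1,\dots,y_v)$ say that
\[
N(x)=|\{i:x<y_i\}|
\]
is odd. If an instance of $\phi$ took the values true, false, true, \dots\ on points $a_0>\dots>a_v$, we would have $1\le N(a_0)<\dots<N(a_v)\le v$, which is impossible. So $\phi$ has VC-dimension at most $v$.

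Let $p$ be the $\phi$-type of the global cut in which $x<c$ holds exactly when $c>\Q$. It is $\Q$-invariant. For $0\le k\le v$, let $Y_k\subseteq X$ be the nonempty set of types of strictly increasing tuples whose first $v-k$ coordinates are rational and whose last $k$ coordinates lie above $\Q$. On $Y_k$, the function $d_p$ equals $k\bmod 2$. For $k<v$ we have $Y_{k+1}\subseteq\overline{Y_k}$: replace the least coordinate above $\Q$ by larger and larger integers, and use quantifier elimination.

Now let $X=F_0\supseteq F_1\supseteq\cdots$ be any closed sets such that $d_p$ is locally constant on each $F_k\setminus F_{k+1}$. We show by induction that $Y_k\subseteq F_k$ for $k\le v$. This is clear for $k=0$. If it holds for some $k<v$, then $Y_{k+1}\subseteq\overline{Y_k}\subseteq F_k$. A point of $Y_{k+1}\setminus F_{k+1}$ would be a limit of points of $Y_k\setminus F_{k+1}$, where $d_p$ takes the opposite value. This contradicts local constancy, so $Y_{k+1}\subseteq F_{k+1}$.

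Hence $F_v\neq\emptyset$. By Theorem~\ref{main}(a), the VC-dimension of $\phi$ is exactly $v$, and the chain there cannot be shortened.

\end{document}
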